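# Exact global minima for square-well clusters of up to thirteen particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global minima of clusters of $N\le13$ particles bound by a narrow square well, with no restriction on their geometry. When the range of the well is between 1.0515 and 1.055 hard-core diameters, the icosahedral growth sequence is optimal, with 16, 19, 23, 27, 31, 36 and 42 bonds for $N=7$–13. For $N=13$ every global minimum has the bond graph of the centred icosahedron. This structure is lost exactly when the range falls below $1/\sin72^\circ$. The proof uses a weighted form of the total curvature of the cluster and needs no computer search.

## I. Introduction

The attraction between C$_{60}$ molecules is short-ranged compared with their size. Doye, Wales, Branz and Calvo [1] studied the consequences for clusters, using the potential of Pacheco and Prates-Ramalho (PPR). Their lowest-energy structures follow an icosahedral growth sequence up to $N=15$, and are decahedral or close-packed from there to $N=105$. They interpreted this as a competition between the number of nearest neighbours, $n_{\rm nn}$, and strain.

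These minima are putative, since a numerical search cannot exclude a structure that it has not visited. The same applies to the 13-particle icosahedron, whose stability has been central to cluster physics since Frank [2], and to the growth sequence leading to it [3].

Proofs of global optimality have been confined to smaller sizes. Shen [4] and Li [5] recently settled the seven-particle Lennard-Jones cluster. For sticky spheres, which have a well of zero width, Strachan [6] proved that the maximum number of contacts is $3N-6$ for $6\le N\le9$. Results for larger sticky clusters rest on enumerations that assume rigidity [7,8]. Moreover, the sticky limit excludes the icosahedron, whose bond lengths must differ by about 5%.

Here we treat a square well just wide enough to admit the icosahedron, for which the energy is exactly $-n_{\rm nn}$. In this model we prove that the icosahedral sequence is optimal for every $N\le13$. To our knowledge this is the first proof that the 13-particle icosahedron is the global minimum of a single-well isotropic pair potential. The square well retains only the leading term of the energy analysed in Ref. [1], and we do not prove optimality for the PPR potential itself.

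Two ideas are borrowed. Harborth [9] used the angle sum at the boundary of a planar cluster to bound its contacts, and we use a three-dimensional counterpart. The study of bond directions through spherical graphs and areas comes from work on the kissing problem [10]. The new ingredient is a weighting that transfers curvature between the corners of each bonded triangle.

## II. Methods

A *cluster* is a set of $N$ points in $\mathbb R^3$ at mutual distances of at least 1. Two points are *bonded* if their distance is at most $\lambda$, and throughout $\lambda\le1.055$. The energy is $-n_{\rm nn}$, where $n_{\rm nn}$ is the number of bonds. The *degree* of a particle is the number of its bonds.

Angles and spherical lengths are in degrees, and the sphere has area 720. All decimals are evaluations of elementary functions, rounded in the safe direction.

We use four standard facts [11,12] about a convex spherical polygon $Q$ that lies in an open hemisphere and has perimeter $P$ and area $A$.

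* **(S1)** The directions at distance at least 90 from all of $Q$ have area $360-P$.
* **(S2)** For $R<90$, the $R$-neighbourhood of $Q$ has area $A\cos R+P\sin R+360(1-\cos R)$.
* **(S3)** $A$ is at most the area of the cap of perimeter $P$. If $Q$ has at most $n$ sides, it is at most the area of the regular $n$-gon of perimeter $P$.
* **(S4)** Suppose $Q$ lies within distance 90 of a point $c\in Q$. Let $p(\varphi)$ be the greatest distance along the ray from $c$ of azimuth $\varphi$ at which the perpendicular great circle meets $Q$. Then $P=\int_0^{360}\sin p(\varphi)\,d\varphi$ (Crofton's formula).

### A. Links

The *link* of a particle is the set of its bond directions, regarded as points on the unit sphere. Put

$$\theta=56.57,\qquad\Theta=63.68 .$$

By the cosine rule, two link points are at least $2\arcsin(1/2\lambda)>\theta$ apart. If the corresponding neighbours are bonded, the points are at most $2\arcsin(\lambda/2)<\Theta$ apart. If they are not bonded, the points are more than 60 apart.

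Call two link points *close* if their distance is at most $\Theta$, and *near* if it is at most 70. A cycle of at most five near pairs has length below 360, so it lies in an open hemisphere. The region it bounds there is its *small side*.

**Lemma 1.** A set of $d$ link points has at most $E_d$ close pairs, where

| $d$ | ≤1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $E_d$ | 0 | 1 | 3 | 5 | 7 | 10 | 12 | 15 | 18 | 21 | 25 |

For $d\le10$ the same bound holds for near pairs if the points lie in an open hemisphere.

*Proof.* Suppose a pair at distance $t$ subtends an angle of at least 90 at a third link point, and that its distances $r,r'$ from that point satisfy $r+r'\le246$. Then

$$\cos t\le\cos r\cos r'\le\cos^2\tfrac12(r+r')\le\cos^2\theta<\cos70,\tag{1}$$

so the pair is not near. Join the near pairs by arcs. The resulting graph has three properties.

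(i) *Arcs do not cross.* Two crossing arcs would be the diagonals of a quadrilateral with an angle above 90, and two adjacent sides would sum to at most 210. This contradicts (1).

(ii) *No link point lies on the small side of a 3- or 4-cycle.* Such a point and any edge of the cycle form a triangle inside the convex hull of the cycle, so $r+r'\le280-\theta$. By (1) each edge subtends less than 90, and the cycle cannot wind round the point.

(iii) *A point has at most five neighbours, and any cycle among them has length five.* Two neighbours subtend an angle whose cosine is at most $(\cos\theta-\cos^270)/\sin^270<\frac12$, so there are at most five. By (1), only neighbours consecutive in azimuth can be joined, and only across an angle below 90. A cycle therefore needs all five.

Property (iii) gives $E_4$ at once. Five points with eight edges would include a point whose four neighbours carry a cycle, which gives $E_5$. Six points with eleven edges would include a point of degree at most three, and deleting it gives $E_6$.

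For $7\le d\le11$, suppose there are $E_d+1$ edges. They form a triangulation of the sphere with two edges removed, or one if $d=11$. No vertex is left with degree one, as a 3-cycle would then separate it from the other points, contrary to (ii). The faces are therefore triangles, apart from at most two quadrilaterals or, if $d\le10$, one pentagon.

Some face is not the small side of its boundary. This is clear if the points lie in a hemisphere. For close pairs, (S3) bounds the small sides of 3-, 4- and 5-cycles by 36.4, 90.8 and 182.5. These would total at most $16(36.4)+90.8<720$.

By (ii) this face is a pentagon, which disposes of $d=11$. The small side of the pentagon is triangulated and has $i=d-5$ interior points, each of degree five by (iii).

The boundary degrees sum to $14+i<20$, so one of them is at most three. By (ii) the pentagon has no chord. This vertex therefore has degree three and an interior neighbour. Deleting it leaves a triangulated pentagon with $i-1$ interior points and a boundary vertex of degree four. Repeating the step, we reach $i=1$, where all boundary degrees are three. This is a contradiction. ∎

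### B. Common neighbours

Three unit spheres meet in at most two points, a fact much used for sticky clusters [7]. It survives the finite width of the well.

**Lemma 2.** Three particles have at most two common neighbours. If a particle has degree $N-2$ and its non-neighbour has degree $k$, then

$$n_{\rm nn}\le3(N-2)+E_{N-2-k}.\tag{2}$$

*Proof.* Suppose that each of $a_1,a_2,a_3$ is bonded to each of $b_1,b_2,b_3$. Let $h$ be the least altitude of the triangle $a_1a_2a_3$, dropped from $a_2$, say, to $o$.

If $h<1$, then $|a_1o|,|a_3o|\ge\sqrt{1-h^2}$, and Stewart's theorem gives $|b_1o|^2\le\lambda^2-1+h^2$. Since $1\le|b_1a_2|\le h+|b_1o|$, we find $h\ge1-\lambda^2/2>0.44$. The same holds for the triangle $b_1b_2b_3$.

The planes of the two triangles share a direction, and each triangle has a chord longer than 0.44 in that direction. The scalar product of these chords exceeds 0.19. However,

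$$2(a_i-a_j)\cdot(b_k-b_l)=|a_ib_l|^2+|a_jb_k|^2-|a_ib_k|^2-|a_jb_l|^2\le2(\lambda^2-1).$$

By bilinearity, every such product of chords is at most $\lambda^2-1<0.12$, a contradiction.

Now let $c$ have degree $N-2$, and let its non-neighbour $w$ have neighbour set $S$. Every particle other than $c$ and $w$ has at most two bonds to $S$. So there are at most $k$ bonds inside $S$, and at most $2(N-2-k)$ from $S$ to the other neighbours of $c$. Those other neighbours have at most $E_{N-2-k}$ bonds among themselves. Adding the bonds of $c$ and $w$ gives (2). ∎

### C. Weighted curvature

Let $\kappa_v$ be the area of the set of directions that make an angle of at least 90 with every bond of particle $v$. In each direction some particle is outermost, so $\sum_v\kappa_v\ge720$.

If the link lies in an open hemisphere, then $\kappa_v=360-P$ by (S1), where $P$ is the perimeter of its convex hull $Q$. Otherwise $\kappa_v=0$.

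This inequality alone is too weak, because it lets every bond angle be as small as $\theta$. We correct it using the fact that the angles of a triangle sum to 180. Define

$$g(t)=\begin{cases}(t-60)/4,&\theta\le t\le\Theta,\\0,&t>\Theta.\end{cases}$$

Then $-a\le g\le0.92$, with $a=0.8575$. Let $W_v$ be the sum of $g$ over the distances between all pairs of points in the link of $v$.

The three corners of a bonded triangle together contribute zero to $\sum_vW_v$. A pair of unbonded neighbours makes a non-negative contribution. Hence $\Phi_v=\kappa_v+W_v$ satisfies

$$\sum_v\Phi_v\ge720.\tag{3}$$

The following bounds are proved in Section IV.

**Proposition.** The weighted curvature of a particle of degree $d$ is bounded as follows.

| $d$ | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
| $\Phi\le$ | 79.7 | 60.7 | 43.0 | 25.2 | 17.5 | 19.4 |

In particular, $\Phi\le79.7-18(d-5)$ for $5\le d\le8$.

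## III. Global minima

Let $\lambda_0=1/\sin72^\circ=1.05146\ldots$, the ratio of the edge of a regular icosahedron to its circumradius.

**Theorem.** For $\lambda\le1.055$, every cluster of $N\le13$ particles has $n_{\rm nn}\le b_N$, where

| $N$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $b_N$ | 1 | 3 | 6 | 9 | 12 | 16 | 19 | 23 | 27 | 31 | 36 | 42 |

For $\lambda_0\le\lambda\le1.055$, all these values are attained by fragments of the centred icosahedron. A 13-particle cluster with 42 bonds has the bond graph of the centred icosahedron, and no such cluster exists if $\lambda<\lambda_0$.

*Proof.* For attainment, take a regular icosahedron of circumradius 1. Begin with its centre, and add one vertex, the adjacent ring of five in order, the second ring in order, and the opposite vertex. The successive bond counts are the $b_N$.

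For the upper bound we use induction on $N$. Suppose first that $N\le12$ and $n_{\rm nn}>b_N$. Since $b_N=N-1+E_{N-1}$, Lemma 1 shows that no particle has degree $N-1$. Deleting one particle shows that every degree is at least $b_N-b_{N-1}+1$.

**$N\le6$.** Any graph with more than $b_N$ edges has a vertex of degree $N-1$.

**$N=7$.** All seven degrees would equal five, which is impossible by parity.

**$N=8$.** All degrees are at least four. A degree of six would give $n_{\rm nn}\le18+E_2=19$ by (2). With 20 or more bonds, all degrees are therefore five. Then $\sum\Phi_v\le8(79.7)$, contrary to (3).

**$N=9$ and 10.** All degrees lie between five and eight. The Proposition bounds $\sum\Phi_v$ by $9(79.7)=717.3$ and by $10(79.7)-6(18)=689$, respectively. Both contradict (3).

**$N=11$.** All degrees lie between five and nine. If none is nine, then

$$\sum\Phi_v\le11(79.7)-9(18)=714.7<720.$$

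So let $c$ have degree nine. Equation (2) gives $n_{\rm nn}\le27+E_4=32$, and equality must hold at every step of its proof. Thus the neighbours of $w$ form a 5-cycle. The other four neighbours $x,y,m,m'$ of $c$ are all bonded to one another except for the pair $xy$, and each has two bonds to the cycle.

In the link of $c$ these bonds form a connected plane graph with 9 vertices and 18 edges. One face is bounded by the 5-cycle. The other ten have total length 31, so they are nine triangles and one quadrilateral.

The points $x$ and $y$ have degree four in this graph. By (iii) neither is surrounded by triangles, so they are opposite corners of the quadrilateral. By Lemma 2, applied to $c,x,y$, its other corners are $m$ and $m'$. The 3-cycle $xmm'$ or $ymm'$ then separates one of $x,y$ from the 5-cycle, although both are bonded to it. This is a contradiction.

**$N=12$.** All degrees lie between six and ten, and at least one exceeds six. Hence $\sum\Phi_v\le11(60.7)+43=710.7$, contrary to (3).

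**$N=13$.** Suppose $n_{\rm nn}\ge42$. The least degree is at least $n_{\rm nn}-36$ and at most $2n_{\rm nn}/13$. So $n_{\rm nn}=42$, all degrees are at least six, and their excesses over six sum to six. A degree of eleven is impossible, since (2) would give $n_{\rm nn}\le33+E_5=40$.

Suppose all degrees are at most ten. Degrees 7, 8, 9 and 10 lower the bound of 60.7 by 17.7, 35.5, 43.2 and 41.3. For a total excess of six, the smallest reduction is $41.3+2(17.7)=76.7$. Hence

$$\sum\Phi_v\le13(60.7)-76.7=712.4<720.$$

One particle therefore has degree twelve, and all the others have degree six. The bonds among those twelve form a 5-regular plane graph, which is the graph of the icosahedron.

By (ii), its twenty faces are the small sides of their boundaries. One has area at least 36, and its sides are at most $2\arcsin(\lambda/2)$. By (S3) this length is at least the spherical edge of the regular icosahedron, which means that $\lambda\ge\lambda_0$. ∎

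For $N=7$–13 the optimal fragments are the pentagonal bipyramid and its successive cappings. Their bond graphs have the symmetries $D_{5h}$, $C_s$, $C_{2v}$, $C_{3v}$, $C_{2v}$, $C_{5v}$ and $I_h$, which are the point groups reported for the PPR minima [1]. We claim uniqueness of the bond graph only for $N=13$.

The gap of one bond at $N=13$ makes the result stable under perturbations.

**Corollary.** Consider 13 particles with a hard core of diameter 1. Let the pair energy be at least $-1$ for $r\le1.055$ and at least $-\eta$ beyond, where $0\le\eta\le1$. Let any many-body energy be at least $-u$. If some configuration has energy below $-41-37\eta-u$, then every global minimum has the bond graph of the centred icosahedron for $\lambda=1.055$.

*Proof.* Any other configuration has at most 41 bonds among its 78 pairs, so its energy is at least $-41-37\eta-u$. ∎

The Corollary covers continuous flat-bottomed wells with a weak dispersion tail and a weak Axilrod–Teller term.

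## IV. The curvature of a single particle

We now prove the Proposition. If the link is not contained in an open hemisphere, then $\Phi=W\le0.92E_d$, which suffices. Otherwise $\Phi=360-(P-W)$.

### A. Degrees seven to ten

Centre a cap of radius 35 on each link point. Each has area $C=360(1-\cos35)$. Two caps whose centres are $t\le70$ apart overlap in an area

$$L(t)=4\left[\arctan(\cos35\tan\omega)-\omega\cos35\right],\qquad\cos\omega=\frac{\tan(t/2)}{\tan35}.$$

This function is decreasing and convex, because $-L'(t)$ is twice the sine of half the common chord. Also $L(\theta)<6.84$ and $L(\Theta)<2.28$.

The caps lie in the 35-neighbourhood of $Q$, so (S2) gives

$$A\cos35+P\sin35\ge(d-1)C-\sum L.\tag{4}$$

By Lemma 1 there are at most $E_d$ near pairs. Bound $L$ on $[\theta,\Theta]$ by its chord, and treat any longer or missing pair as one at distance $\Theta$. For some $s\in[0,1]$ we obtain

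$$\sum L\le E_d\,[6.84(1-s)+2.28s],\qquad W\le E_d\,[-a(1-s)+0.92s].$$

For $d\ge8$, (S3) gives $A\le360-\sqrt{360^2-P^2}$. For $d=7$, when $Q$ has at most five sides, it gives

$$A\le10\arcsin\frac{\cos36}{\cos(P/10)}-540.$$

Both bounds are convex and increasing in $P$. The upper bound on $\kappa=360-P$ that follows from (4) is therefore convex in $s$, and it is enough to check the endpoints.

| $d$ | $\kappa$ at $s=0$ | $\kappa$ at $s=1$ | $\Phi$ |
|---|---|---|---|
| 7 | 53.2 | 29.0 | 43.0 |
| 8 | 35.6 | 11.4 | 25.2 |
| 9 | 18.5 | 0.93 | 17.5 |
| 10 | 6.5 | 0 | 19.4 |

It remains to consider $d=7$ when $Q$ has six or more sides. A side of length $t$ has $t-g(t)\ge\theta+a$, so $\Phi\le360-6(\theta+a)+12(0.92)<27$.

### B. Degrees five and six

We show that

$$P-W\ge360(0.568)+18.97(d-1).\tag{5}$$

The right-hand side is 280.36 for $d=5$ and 299.33 for $d=6$, which gives the stated bounds.

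Put $\delta=14$ for $d=5$ and $\delta=30$ for $d=6$. The *depth* of a link point is its distance from the boundary of $Q$.

**Case 1: every depth is at most $\delta$.** Project each link point to a nearest boundary point. The projections divide the boundary into $d$ arcs, each lying within one side.

Consider an arc of length $x<90$ whose link points are $t$ apart and have depths $h,h'$. Then

$$\cos t=\sin h\sin h'+\cos h\cos h'\cos x\ge\cos\delta\cos x .$$

The resulting lower bound on $x$ increases with $t$ at a rate of at least one. Hence every arc satisfies

$$x-g(t)\ge\ell+a,\qquad\cos\ell=\cos\theta/\cos\delta,$$

where $\ell+a>56.26$ for $d=5$ and $\ell+a>51.35$ for $d=6$. An arc joining two vertices of $Q$ has the stronger bound $\theta+a$. Either bound improves by at least 6 if the pair is not close.

For $d=6$ there are nine non-consecutive pairs, so $P-W\ge6(51.35)-9(0.92)>299.8$.

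For $d=5$ at least one arc joins two vertices, so the arcs contribute at least 282.46. If some consecutive pair is not close, the gain of 6 pays for all five non-consecutive pairs. Otherwise at most two non-consecutive pairs are close, because $E_5=7$. In both cases $P-W>280.6$.

**Case 2: a link point $c$ has depth greater than $\delta$.** We apply (S4) about $c$. A point of $Q$ at distance $r\le90$ from $c$ ensures that the integral over an adjacent azimuthal range $u\le90$ is at least

$$f_r(u)=\arcsin(\sin r\sin u).$$

This function is concave in $u$. Write $f=f_\theta$ and $F(\gamma)=2f(\gamma/2)$.

Let $Z$ be the set of azimuths at which $Q$ contains the point at distance $\theta$ from $c$. It includes the azimuths of all the other link points. No vertex of $Q$ is closer than $\theta$ to $c$, so each arc complementary to $Z$ is cut off by a single side. Its length is therefore at most $2\arccos(\tan\delta/\tan\theta)\le2\beta$, where $\beta=80.53$ for $d=5$ and $\beta=67.6$ for $d=6$.

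If $u(\varphi)$ is the distance from $\varphi$ to $Z$, then

$$\sin p(\varphi)\ge f'(u(\varphi)).\tag{6}$$

**Case 2a: some link point is at least 90 from $c$.** Intersect $Q$ with the hemisphere centred on $c$, which does not increase the perimeter. Then $\sin p=1$ on half of the azimuths.

On the other half, the set where $u>v$ consists of intervals of length at most $2\beta-2v$, separated by at least $2v$. Its measure is therefore at most $\min(180-2v,\,4\beta-4v)$ for $v\le\beta$. Since $f'$ is decreasing, (6) gives

$$P\ge180+4f(\beta)-2f(2\beta-90).$$

This exceeds 297 for $d=5$ and 309.3 for $d=6$. Subtracting $W\le0.92E_d$ proves (5).

**Case 2b: all link points are less than 90 from $c$.** The other points divide the azimuths into $d-1$ gaps, each smaller than 180. Consider a gap of angle $\gamma$, bounded by points at distances $r\le r'$ from $c$ and $t$ from each other. Let $G$ be the integral in (S4) over the gap. We claim that $\gamma\ge48.68$ and

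$$B:=G-g(t)-\tfrac12[g(r)+g(r')]\ \ge\ \Lambda(\gamma):=0.568\gamma+18.97.\tag{7}$$

Given the claim, non-consecutive points differ in azimuth by more than 90, so they are not close, by (1). Thus $P-W=\sum B$, and (5) follows. To prove the claim we examine the triangle formed by $c$ and the two points.

*Suppose its angle at the nearer point is obtuse.* Then $\gamma<90$ and $\cos r'<\cos r\cos t\le\cos^2\theta$. Hence $\sin r'>0.952$ and $g(r')=0$.

Moving the nearer point towards $c$, until $r=\theta$, increases $t$. Therefore $\cos\theta\ge\cos\theta\cos r'+\sin\theta\sin r'\cos\gamma$, that is,

$$\tan(r'/2)\ge\tan\theta\cos\gamma .$$

It follows that $\gamma\ge48.68$. On the ranges $[48.68,54]$, $[54,57]$ and $[57,90]$ of $\gamma$, we have $\sin r'\ge0.993$, $0.981$ and $0.952$, respectively.

Now $B\ge f_{r'}(\gamma)-1.38$. With these values of $\sin r'$, the right-hand side exceeds $\Lambda$ by at least 0.2 at both ends of each range. Concavity gives (7).

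*Suppose neither base angle is obtuse.* The foot of the perpendicular from $c$ then lies between the two points, and these two points alone give the integral $t$ over the gap. Hence

$$G\ge t\ge f_r(\gamma/2)+f_{r'}(\gamma/2).$$

Also $\gamma\ge t\ge\theta$, because $f_r(u)\le u$.

Put $y=\min(r,\Theta)+\min(r',\Theta)-2\theta\ge0$. For $r\le\Theta$ and $u\ge\theta/2$ we have $\partial f_r/\partial r\ge\cos\Theta\sin(\theta/2)>0.21$. Therefore

$$t\ge F(\gamma)+0.21y,\qquad B\ge t-g(t)+a-y/8 .$$

We now distinguish four ranges of $\gamma$.

1. For $\gamma\le69.2$, use $t-g(t)\ge0.75t+15\ge0.7t+0.05\theta+15$. The terms in $y$ can be dropped, since $0.7(0.21)>1/8$.
2. For $69.2\le\gamma\le79$, use $t-g(t)\ge0.75t+15$ in the same way.
3. For $79\le\gamma\le164$, we have $t\ge F(79)>\Theta$, so $g(t)=0$.
4. For $\gamma\ge164$, again $g(t)=0$. Every arc complementary to $Z$ has length at most 161.06. By (6) and the concavity of $F$, $G\ge F(161.06)+F(\gamma-161.06)$.

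The resulting bounds are as follows.

| Range of $\gamma$ | Lower bound on $B$ | Excess over $\Lambda$ at the two ends |
|---|---|---|
| $[\theta,69.2]$ | $0.7F(\gamma)+18.686$ | 0.19, 0.01 |
| $[69.2,79]$ | $0.75F(\gamma)+15.857$ | 0.01, 0.10 |
| $[79,164]$ | $F(\gamma)+0.857$ | 1.1, 0.20 |
| $[164,180]$ | $109.88+F(\gamma-161.06)$ | 0.20, 4.4 |

Each bound is concave in $\gamma$, so (7) holds throughout. This completes the proof of the Proposition. ∎

## V. Conclusions

For a square well of range $\lambda_0\le\lambda\le1.055$, the icosahedral growth sequence gives true global minima for every $N\le13$. At $N=13$ the icosahedral bond graph is the only optimum, and it disappears exactly at $\lambda=\lambda_0$.

For an arbitrary potential, the Theorem certifies the leading term in the energy analysis of Ref. [1]. Any competitor with more nearest neighbours than the icosahedral fragments must have nearest-neighbour distances that differ by more than 5.5%. At $N=13$ the same is true of any other structure with equally many.

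The result does not cover everything found numerically in Ref. [1]. The PPR well is too rounded to satisfy the Corollary, so its minima remain putative. The sizes $N=14$ and 15, and the decahedral and close-packed regime, are also untreated. A natural next step is a version of inequality (3) that includes the strain energy of each bond.
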